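\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}

\title{The number of components of the fast escaping set}
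\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergweiler, Drasin and Fletcher proved that the fast escaping set $A(f)$ of a quasiregular self-map of $\R^m$ of transcendental type is non-empty and has only unbounded components. We show that there is either one component or infinitely many, and that every orbit of the maximum modulus function is asymptotically the rate of escape on a set of positive capacity. In the plane, each level $A_R(f)$ is either connected or has continuum many components. This proves a conjecture of Rippon and Stallard for $A_R(f)$. An explicit entire function disproves the same conjecture for $A(f)$.
\end{abstract}

\maketitle

\section{Introduction}

The fast escaping set of a transcendental entire function was introduced by Bergweiler and Hinkkanen \cite{BH}, and Rippon and Stallard \cite{RS05} proved that it has no bounded component. Bergweiler, Drasin and Fletcher \cite{BDF} carried the notion over to quasiregular maps $f\colon\R^m\to\R^m$, $m\geq2$, of transcendental type, that is, with an essential singularity at infinity. Of their three equivalent definitions we use the one based on the iterates $M^n(r,f)$ of the function $r\mapsto M(r,f)=\max_{|x|=r}|f(x)|$.

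\begin{definition}
Fix $R_0\geq 0$ such that $M(r,f)>r$ for $r>R_0$. For $R>R_0$ put
\[
A_R(f)=\{x\in\R^m\colon |f^n(x)|\geq M^n(R,f)\text{ for all }n\geq0\}.
\]
The \emph{fast escaping set} is $A(f)=\bigcup_{L\geq0}f^{-L}(A_R(f))$. It is the same for all $R>R_0$.
\end{definition}

The main theorem of \cite{BDF} says that $A(f)\neq\emptyset$ and that all components of $A(f)$ are unbounded. Our first result strengthens both assertions, under the same hypothesis. As in \cite{BN}, the Julia set $J(f)$ consists of the points $x$ such that $\R^m\setminus\bigcup_{k\geq1}f^k(U)$ has capacity zero for each neighbourhood $U$ of $x$.

\begin{theorem}\label{main}
Let $f\colon\R^m\to\R^m$ be quasiregular of transcendental type.
\begin{enumerate}
\item For every $R>R_0$ there is a compact set $Z\subset A_R(f)$ of positive capacity on which $|f^n(x)|/M^n(R,f)\to1$ uniformly.
\item All components of $A(f)$ are unbounded, and there is either exactly one or infinitely many. In the second case, every open set meeting $J(f)$ meets infinitely many of them.
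\end{enumerate}
\end{theorem}

The limit in (i) cannot be replaced by equality for large $n$, as $f(z)=ie^z$ shows \cite[Example 2]{Six}. For entire functions, (ii) is due to Rippon and Stallard \cite[Section 5]{RS11}. Their argument rests on the blowing-up property of $J(f)$ and on the relation between $J(f)$ and $A(f)$. For quasiregular maps the identity $J(f)=\partial A(f)$ was obtained in \cite{BFN} only under a growth condition, and we use the set $Z$ in place of $J(f)$.

The set $Z$ comes from a covering theorem in which preimages can be made to avoid any given set of small capacity, and no radii are exceptional. We write $B(r)$, $S(r)$ and $\ann(r,s)$ for the open ball, the sphere and the open annulus centred at $0$. Let $\W$ be the class of non-negative continuous functions in $W^{1,m}_{loc}(\R^m)$, let $\W(r)$ consist of those vanishing on $B(r/2)$, and put $\|w\|_r=\|\nabla w\|_{L^m(B(2r))}$.

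\begin{theorem}\label{cover}
For $1<\lambda\leq2$ there is $\varepsilon=\varepsilon(m,\lambda)>0$ with the following property. Let $f\colon\R^m\to\R^m$ be quasiregular of transcendental type, $\delta>0$ and $N\in\N$. Let $r\geq r(f,\lambda,\delta,N)$ and $s=M(r,f)$. Then for each $w\in\W(r)$ with $\|w\|_r\leq\varepsilon$ there is $w^*\in\W(s)$ with $\|w^*\|_s\leq\delta$ such that every $y$ with $s\leq|y|\leq2s$ and $w^*(y)<1$ has at least $N$ preimages, counting multiplicity, in
\[
\{x\colon r\leq|x|\leq\lambda r,\ w(x)<1\}.
\]
\end{theorem}

Can ``infinitely many'' be replaced by ``uncountably many''? For entire functions this was asked in \cite[Section 5]{RS11}. In \cite[Section 1]{RS19} Rippon and Stallard conjectured that each of $A_R(f)$, $A(f)$ and the escaping set has uncountably many components whenever it is disconnected. The closest earlier result is \cite[Theorem 1.3]{RS19}, which is based on Wiman--Valiron theory. It implies that if $f$ is entire and some $A_R(f)$ is disconnected, then $A_R(f)$ has uncountably many components for a dense set of values of $R$. We obtain this for every $R$, and for all planar quasiregular maps.

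\begin{theorem}\label{plane}
For a quasiregular map $f\colon\C\to\C$ of transcendental type, the following are equivalent:
\begin{enumerate}
\item $A_R(f)$ is disconnected for some $R>R_0$;
\item $\C\setminus A_R(f)$ contains a curve tending to $\infty$ for some $R>R_0$;
\item $A_R(f)$ has $2^{\aleph_0}$ components, all unbounded, for every $R>R_0$.
\end{enumerate}
\end{theorem}

Thus the conjecture holds for $A_R(f)$. It fails for $A(f)$, so that Theorem~\ref{main} (ii) is best possible even for entire functions.

\begin{theorem}\label{example}
The fast escaping set of the entire function
\[
f(z)=\cosh(e^{z/2})+\tfrac14e^{-z}-10^{-6}e^{-3z}
\]
has a countably infinite number of components.
\end{theorem}

\begin{remark}
The result quoted from \cite{RS19} is formulated in terms of spiders' webs. We do not use it, and we make no claim that a connected $A_R(f)$ is a spider's web. Nor do we settle the conjecture for the escaping set. The proofs of Theorems~\ref{plane} and~\ref{example} are two-dimensional, which leaves the following open.
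\end{remark}

\begin{question}
For $m\geq3$, can $A_R(f)$ or $A(f)$ be disconnected with only countably many components?
\end{question}

Section~\ref{prelim} collects the analytic tools and section~\ref{basic} some elementary facts about $A_R(f)$. Theorems~\ref{main} and~\ref{cover} are proved in section~\ref{proofmain}, and Theorem~\ref{plane} in section~\ref{proofplane}. The example is treated in section~\ref{proofexample}.

\section{Preliminaries}\label{prelim}

\subsection{Quasiregular maps}
Our reference for quasiregular maps is \cite{Rickman}. A continuous map $f\in W^{1,m}_{loc}(\R^m,\R^m)$ is $K$-quasiregular if
\[
K^{-1}\max_{|h|=1}|f'(x)h|^m\leq J_f(x)\leq K\min_{|h|=1}|f'(x)h|^m
\]
almost everywhere. Then $f^n$ is $K^n$-quasiregular. If $f$ is non-constant, it is open and discrete, and by Rickman's theorem it omits only finitely many values. Multiplicities are counted by the local index $i(x,f)$, which is multiplicative under composition.

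\begin{lemma}[{\cite[Lemma 3.3]{B}}]\label{growth}
If $f$ is of transcendental type and $\lambda>1$, then $M(\lambda r,f)/M(r,f)\to\infty$ as $r\to\infty$.
\end{lemma}

A compact set $E$ has \emph{capacity zero} if for some, and then for every, bounded open $G\supset E$ there are non-negative $w\in C_0^\infty(G)$ with $w\geq1$ on $E$ and $\int|\nabla w|^m$ arbitrarily small. A closed set has capacity zero if its compact subsets do. A compact set of positive capacity is not covered by countably many compact sets of capacity zero.

A non-constant $K$-quasiregular map of $\C$ factors as $g\circ\chi$, with $g$ entire and $\chi$ a $K$-quasiconformal homeomorphism of $\C$. By Mori's theorem, a $K$-quasiconformal homeomorphism $\varphi$ of the unit disc $\D$ with $\varphi(0)=0$ extends to a homeomorphism of $\overline\D$ with
\begin{equation}\label{mori}
|\varphi(z)-\varphi(z')|\leq16|z-z'|^{1/K}.
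\end{equation}
Both facts can be found in \cite{LV}.

\subsection{Some lemmas on Sobolev functions}
We denote the mean of $u$ over $\Omega$ by $\langle u\rangle_\Omega$. The first lemma is a variant of the push-forward technique of Martio \cite{Martio}.

\begin{lemma}\label{push}
Let $g\colon\R^m\to\R^m$ be non-constant and $K$-quasiregular, let $\phi\in\W$ have compact support, and put
\[
u(y)=\Big(\sum_{g(x)=y}i(x,g)\phi(x)^m\Big)^{1/m}.
\]
Then $u\in\W$ and $\int|\nabla u|^m\leq K\int|\nabla\phi|^m$. Moreover, for Lipschitz $v\colon\R^m\to\R$,
\begin{equation}\label{pull}
\int\phi^m|\nabla(v\circ g)|^m\leq K\int u^m|\nabla v|^m.
\end{equation}
\end{lemma}

\begin{proof}
For $\psi\in C_0^\infty(\R^m)$, the function $y\mapsto\sum_{g(x)=y}i(x,g)\psi(x)$ is continuous and belongs to $W^{1,m}(\R^m)$; see \cite{Martio} or \cite[Chapter 14]{HKM}. If $\phi$ is smooth, this applies to $V=u^m$. Off a closed null set we have locally $V=\sum_j(\phi\circ g_j)^m$, where the $g_j$ are inverse branches of $g$. For $t>0$, H\"older's inequality gives
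\[
|\nabla(V+t)^{1/m}|^m\leq\sum_j|\nabla(\phi\circ g_j)|^m\leq K\sum_j(|\nabla\phi|^m\circ g_j)J_{g_j}
\]
almost everywhere. Integrating and letting $t\to0$ proves the first assertion for smooth $\phi$. In general we mollify $\phi$. This does not increase $\int|\nabla\phi|^m$, and the corresponding functions $u$ converge uniformly because $g$ has bounded multiplicity on compact sets. Weak compactness then gives the assertion. Finally, \eqref{pull} follows from $|\nabla(v\circ g)|^m\leq K(|\nabla v|^m\circ g)J_g$ by a change of variables.
\end{proof}

In particular, $g$ maps compact sets of capacity zero to sets of capacity zero.

\begin{lemma}\label{spheres}
Let $w\in\W$ and $r>0$.
\begin{enumerate}
\item If $1<\lambda\leq2$, $w\in\W(r)$ and $\max_{S(t)}w\geq1$ for $r\leq t\leq\lambda r$, then $\|\nabla w\|_{L^m(B(\lambda r))}\geq c(m,\lambda)>0$.
\item If $w$ has a zero on $S(t)$ for $r<t<2r$, then $\langle w^m\rangle_{\ann(r,2r)}\leq C(m)\int|\nabla w|^m$.
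\item There is $\varepsilon_*=\varepsilon_*(m)>0$ such that if $w\in\W(r)$ and $\|w\|_r\leq\varepsilon_*$, then $w<1$ on at least half of $\ann(r,2r)$, by volume.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, let $r=1$. The Sobolev embedding on $(m-1)$-spheres gives $(\osc_{S(t)}w)^m\leq C\int_{S(t)}|\nabla w|^m$ for almost all $t\in[1,2]$. Integration yields (ii). For $w\in\W(1)$ and $1\leq\lambda\leq2$, the Poincar\'e inequality gives $\int_{B(\lambda)}w^m\leq C\int_{B(\lambda)}|\nabla w|^m$, and (iii) follows. For (i), integrate the $m$th power of $1\leq w(x)+\osc_{S(|x|)}w$ over $\ann(1,\lambda)$ and use both inequalities.
\end{proof}

\subsection{Conformal maps and inner functions}\label{innerfacts}
This subsection is needed only for Theorem~\ref{plane}. Put $\T=\partial\D$. For a probability measure $\nu$ on $\T$ let $\hat\nu(k)=\int\bar\zeta^k\,d\nu$. Its logarithmic energy is
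\[
\En(\nu)=\iint\log\frac1{|\zeta-\zeta'|}\,d\nu(\zeta)\,d\nu(\zeta')=\sum_{k\geq1}\frac{|\hat\nu(k)|^2}{k}.
\]
Let $\psi\colon\D\to\C$ be univalent. We use two classical facts, see \cite[Chapters 2 and 9]{Pom}.
\begin{itemize}
\item[(B)] The radial limit $\psi(\zeta)$ exists and is finite for $\zeta\in\T$ outside a set of logarithmic capacity zero, and hence $\nu$-almost everywhere if $\En(\nu)<\infty$ (Beurling).
\item[(L)] If a curve in $\psi(\D)$ tends to a boundary point $a\in\C\cup\{\infty\}$, then its preimage tends to a point of $\T$ at which $\psi$ has radial limit $a$ (Koebe, Lindel\"of).
\end{itemize}

\begin{lemma}\label{bounded}
There is $L=L(\psi)$ such that $\nu(\{\zeta\colon|\psi(\zeta)|\leq L\})>0$ whenever $\En(\nu)\leq50$.
\end{lemma}

\begin{proof}
Let $a\notin\psi(\D)$. Since $\sqrt{\psi-a}$ is univalent and omits a disc, some non-constant affine function $q$ of it satisfies $|q|>e$. Write $\log\log q=\sum c_kz^k$. Then
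\[
\pi\sum_{k\geq1}k|c_k|^2\leq\int_{|w|>e}\frac{dA(w)}{|w|^2\log^2|w|}=2\pi .
\]
As $0\leq\log\log|q|\leq\Re\log\log q$, the Cauchy--Schwarz inequality gives
\[
\int\log\log|q(t\zeta)|\,d\nu(\zeta)\leq|c_0|+\sqrt{2\En(\nu)}\leq|c_0|+10
\]
for $t<1$. Let $t\to1$ and apply (B) and Fatou's lemma.
\end{proof}

Let $b$ be an inner function with $b(0)=0$. For $\xi\in\T$, the \emph{Clark measure} $\alpha_\xi$ is the probability measure with Poisson integral $\Re\frac{\xi+b}{\xi-b}$. It is carried by the set where $b$ has radial limit $\xi$; see \cite[Chapter 9]{CMR}. Hence the boundary map of $b$ pushes $b^*\nu=\int\alpha_\xi\,d\nu(\xi)$ forward to $\nu$. By the definition of $\alpha_\xi$,
\begin{equation}\label{clark}
\sum_{k\geq1}\widehat{b^*\nu}(k)z^k=\sum_{k\geq1}\hat\nu(k)b(z)^k.
\end{equation}
Fern\'andez and Pestana \cite{FP} showed that taking preimages under $b$ does not decrease logarithmic capacity. We need a version with a definite gain.

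\begin{lemma}\label{energy}
If $M(1/2,b)\leq2^{-d}$ with $d\geq1$, then $\En(b^*\nu)\leq2\En(\nu)/d$.
\end{lemma}

\begin{proof}
By \eqref{clark} and Littlewood's subordination theorem,
\[
\sum_{k\geq1}|\widehat{b^*\nu}(k)|^2t^{2k}\leq\sum_{k\geq1}|\hat\nu(k)|^2M(t,b)^{2k}.
\]
We have $M(t,b)\leq2^{1-d}t$ for $t\leq1/2$ by the Schwarz lemma, and $M(t,b)\leq t^d$ for $t\geq1/2$ by the three circles theorem. Thus
\[
\int_0^1M(t,b)^{2k}\,\frac{2\,dt}t\leq\frac{4^{-dk}}k+\frac1{dk}\leq\frac2{dk},
\]
and it remains to integrate the first inequality against $2\,dt/t$.
\end{proof}

We will also use Frostman's theorem, that $(b-a)/(1-\bar ab)$ is a Blaschke product for all $a\in\D$ outside a set of capacity zero, and the fact that a Blaschke product extends analytically across any open arc on which its zeros do not accumulate \cite[Section II.6]{Garnett}.

\section{Basic properties of $A_R(f)$}\label{basic}

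From now on $f$ is $K$-quasiregular and of transcendental type. Given $R>R_0$, we write $M(r)=M(r,f)$, $r_n=M^n(R)$ and $A_n=A_{r_n}(f)$. The following facts are standard, see \cite{BDF,RS12}. We include the short proofs.

\begin{proposition}\label{properties}
\begin{enumerate}
\item $A_{n+1}\subset A_n=f^{-1}(A_{n+1})$, and $A(f)$ is completely invariant.
\item For $L\geq0$, all components of $f^{-L}(A_R(f))$ are unbounded. The same holds for $A(f)$.
\item $A_R(f)$ has at least as many components as $A_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) holds since $r_{n+1}>r_n$ and since $|f(x)|\geq M(r)$ implies $|x|\geq r$.

A bounded component of the closed set $f^{-L}(A_R(f))$ would have a bounded open neighbourhood $U$ whose boundary misses that set. The open sets $\{|f^{n+L}|<r_n\}$ increase with $n$ and cover $\partial U$, so one of them contains $\partial U$. By the maximum principle it contains $U$, a contradiction. This proves (ii).

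Finally, $f^n(A_0)\subset A_n$, and $f^n(A_0)$ contains all but finitely many points of $A_n$. By (ii) it meets every component of $A_n$, which gives (iii).
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{cover}}\label{proofmain}

The doubly logarithmic test function in the next proof corresponds to the metric used in \cite[Section 4]{BFN}.

\begin{proof}[Proof of Theorem \ref{cover}]
Put $\lambda'=(1+\lambda)/2$ and $\varepsilon=c(m,\lambda')/3$, with $c$ from Lemma~\ref{spheres}. Constants $C$ depend only on $m$, $K$ and $\lambda$. Choose $\eta\in C_0^\infty(B(\lambda r))$ with $0\leq\eta\leq1$, $|\nabla\eta|\leq C/r$ and $\eta=1$ on $B(\lambda'r)$. Let $\phi=(\eta-w)^+$ and let $u$ be given by Lemma~\ref{push} with $g=f$. Then $\int|\nabla u|^m\leq C$. For $j\geq0$ put
\[
\Omega_j=\ann(2^{-j-1}s,2^{1-j}s),\qquad a_j=\langle u\rangle_{\Omega_j},\qquad e_j=\|\nabla u\|_{L^m(\Omega_j)}.
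\]
We claim that $a_0\to\infty$ as $r\to\infty$, uniformly in $w$.

The Poincar\'e inequality gives $\langle|u-a_j|^m\rangle_{\Omega_j}\leq Ce_j^m$. Comparing on $\Omega_j\cap\Omega_{j+1}$, we obtain $|a_{j+1}-a_j|\leq C(e_j+e_{j+1})$. Since $\sum e_j^m\leq C$, H\"older's inequality yields
\begin{equation}\label{means}
\langle u^m\rangle_{\Omega_j}\leq C(1+a_0)^m(1+j)^{m-1}.
\end{equation}
By Lemma~\ref{growth}, $T=\log(M(r)/M(r/2))$ tends to $\infty$ with $r$. Assume that $T\geq1$ and put
\[
v(y)=\left(1-\frac{\log(1+\log^+(s/|y|))}{\log(1+T)}\right)^+ .
\]
Then $v=1$ for $|y|\geq s$ and $v=0$ for $|y|\leq M(r/2)$. On $\Omega_j$ we have
\[
|\nabla v|\leq\frac{C2^j}{s(1+j)\log(1+T)},
\]
and $\nabla v=0$ there if $j>2T+1$. By \eqref{pull} and \eqref{means},
\begin{equation}\label{small}
\int\phi^m|\nabla(v\circ f)|^m\leq\frac{C(1+a_0)^m}{\log^m(1+T)}\sum_{j\leq2T+1}\frac1{1+j}\leq\frac{C(1+a_0)^m}{\log^{m-1}(1+T)}.
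\end{equation}
The function $h=w+\phi\cdot(v\circ f)$ belongs to $\W(r)$. If $r\leq|x|\leq\lambda'r$ and $|f(x)|=M(|x|)$, then $h(x)=w(x)+(1-w(x))^+\geq1$. On $B(\lambda'r)$ we have $|\nabla h|\leq2|\nabla w|+\phi|\nabla(v\circ f)|$. Hence Lemma~\ref{spheres} (i) and \eqref{small} give
\[
3\varepsilon\leq2\varepsilon+C(1+a_0)(\log(1+T))^{-(m-1)/m},
\]
and the claim follows.

Let $\theta$ be smooth, with $0\leq\theta\leq1$, $|\nabla\theta|\leq C/s$, $\theta=0$ on $B(s/2)$ and $\theta=1$ outside $B(s)$. Put $w^*=2\theta(1-u/a_0)^+$. Then $w^*\in\W(s)$, and $\|w^*\|_s\leq C/a_0$ by the Poincar\'e inequality on $\Omega_0$. If $s\leq|y|\leq2s$ and $w^*(y)<1$, then $u(y)>a_0/2$. As $\phi\leq1$, the point $y$ has at least $(a_0/2)^m$ preimages $x$ with $\phi(x)>0$. These satisfy $|x|<\lambda r$ and $w(x)<1$, and also $|x|\geq r$ because $|y|\geq M(r)$. The theorem now follows from the claim.
\end{proof}

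The idea of playing the multiplicity of $f^n$ off against its dilatation, which we use next, comes from \cite{B13,BN}. The final counting of components is modelled on \cite[Section 5]{RS11}.

\begin{proof}[Proof of Theorem \ref{main}]
Fix an integer $N>K$. For $k\in\N$ choose a decreasing sequence of positive numbers $\varepsilon_k\leq\min\{\varepsilon_*,\varepsilon(m,1+1/k)\}$, and put $t_k=r(f,1+1/k,\varepsilon_{k+1},N)$ in the notation of Theorem~\ref{cover}. Suppose first that $R\geq t_1$. Choose integers $k(n)\to\infty$ with $k(0)=1$, $k(n)\leq k(n+1)\leq k(n)+1$ and $r_n\geq t_{k(n)}$. For $n\geq1$ the sets
\[
Y_n=\{x\colon r_j\leq|f^j(x)|\leq(1+1/k(j))r_j\text{ for }0\leq j<n\}
\]
are compact and nested. Their intersection $Y$ lies in $A_R(f)$, and $|f^n|/r_n\to1$ uniformly on $Y$. For a Borel set $E$ let $\mu_n(E)$ be the mean, over $y\in\ann(r_n,2r_n)$, of the number of solutions of $f^n(x)=y$ in $E$, counting multiplicity. Let $Z$ be the compact set of all $x\in Y$ such that
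\[
\limsup_{n\to\infty}N^{-n}\mu_n(U)>0\quad\text{for every open }U\ni x.
\]

Let $w_0\in\W(R)$ with $\|w_0\|_R\leq\varepsilon_1$. We show that $Z$ meets $\{w_0\leq1\}$. Theorem~\ref{cover} yields successively $w_{n+1}=w_n^*\in\W(r_{n+1})$ with $\|w_{n+1}\|_{r_{n+1}}\leq\varepsilon_{k(n+1)}$. By induction, each $y$ with $r_n\leq|y|\leq2r_n$ and $w_n(y)<1$ has at least $N^n$ preimages under $f^n$ in $Y_n\cap\{w_0<1\}$. So Lemma~\ref{spheres} (iii) gives
\begin{equation}\label{mass}
\mu_n(Y_n\cap\{w_0\leq1\})\geq N^n/2 .
\end{equation}
If $Z$ missed $\{w_0\leq1\}$, then $Y\cap\{w_0\leq1\}$ would be covered by finitely many open sets $U$ with $\mu_n(U)=o(N^n)$. These would cover $Y_n\cap\{w_0\leq1\}$ for large $n$, contradicting \eqref{mass}.

If $Z$ had capacity zero, we could choose such a $w_0$ in $C_0^\infty(\ann(R/2,3R))$ with $w_0\geq2$ on $Z$. Hence $Z$ has positive capacity, which proves (i) for $R\geq t_1$. For general $R$, take $n$ with $r_n\geq t_1$ and let $Z'$ be the set constructed for the radius $r_n$. The images under $f^n$ of the compact sets $f^{-n}(Z')\cap\overline{B(j)}$, $j\in\N$, cover all but finitely many points of $Z'$. So one of these compact sets has positive capacity, and (i) follows.

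For (ii), take $R\geq t_1$ and $Z$ as above. The components of $A(f)$ are unbounded by Proposition~\ref{properties}. Let $C_1,\dots,C_l$ be distinct components, let $x\in Z$ and let $U$ be an open neighbourhood of $x$. Choose a non-negative $\phi\in C_0^\infty(U)$ equal to $1$ near $x$, and let $u_n$ be given by Lemma~\ref{push} with $g=f^n$. Then $\int|\nabla u_n|^m=O(K^n)$, whereas for some $c>0$ and infinitely many $n$,
\[
\langle u_n^m\rangle_{\ann(r_n,2r_n)}\geq cN^n .
\]
Since $N>K$, Lemma~\ref{spheres} (ii) shows that for all large such $n$ the function $u_n$ has no zero on some sphere $S(t)$ with $t>r_n$. This sphere lies in $f^n(U)$, and it meets every $C_j$ once $n$ is large. Thus there are $x_j\in U$ with $f^n(x_j)\in C_j$. These points lie in distinct components of $A(f)$, so $U$ meets at least $l$ components.

If $A(f)$ has finitely many components, then they are relatively open, so a small $U$ meets only one. Hence $A(f)$ is connected. Otherwise every open set meeting $Z$ meets infinitely many components. If $V$ is open and meets $J(f)$, then some $f^j(V)$ meets $Z$, because $Z$ has positive capacity. So $f^j(V)$, and therefore $V$, meets infinitely many components.
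\end{proof}

\section{Proof of Theorem \ref{plane}}\label{proofplane}

Clearly (iii) implies (i). Suppose that (i) holds, and write $A_R(f)$ as a union of disjoint non-empty closed sets $E_0$ and $E_1$. Let $h\colon\C\to\R$ be smooth with $h=j$ on $E_j$, and let $t\in(0,1)$ be a regular value. A path from $E_0$ to $E_1$ transverse to $h^{-1}(t)$ crosses it an odd number of times. If all components of $h^{-1}(t)$ were Jordan curves, one of them would therefore surround a point of $A_R(f)$, contradicting Proposition~\ref{properties} (ii). So some component is a curve tending to $\infty$, and (ii) holds.

It remains to deduce (iii) from (ii). As in \cite{RS19}, we use conformal maps and distinguish components by itineraries. The Wiman--Valiron construction of that paper is replaced by Lemma~\ref{energy}. The use of inner functions to locate accesses to infinity is familiar from the study of invariant Fatou components, see \cite{BFJK}.

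Let $R>R_0$ and let $H_n$ be the component of $\C\setminus A_n$ containing $B(r_n)$. By Proposition~\ref{properties}, $H_n$ is simply connected, $f(H_n)\subset H_{n+1}$ and $f(\partial H_n)\subset\partial H_{n+1}$. By Proposition~\ref{properties} (iii) we may replace $R$ by any $r_n$. Using hypothesis (ii), Theorem~\ref{main} (i) and Lemma~\ref{growth}, we may thus assume for all $n\geq0$ that $H_n$ contains a curve tending to $\infty$, that $A_n$ meets $B(2r_n)$, and that $M(r_n/2)\leq r_{n+1}/2$. Then $z_n=f^n(0)$ satisfies $|z_n|\leq r_n/2$.

Write $f=g\circ\chi$ as in section~\ref{prelim}. Choose homeomorphisms $\psi_n,\Psi_n\colon\D\to H_n$ taking $0$ to $z_n$ such that $\psi_n$ and $\chi\circ\Psi_n$ are conformal. Since $\chi$ is a homeomorphism of $\C$, the statements (B), (L) and Lemma~\ref{bounded} also hold for $\Psi_n$. Put
\[
\varphi_n=\Psi_n^{-1}\circ\psi_n,\qquad b_n=\psi_{n+1}^{-1}\circ f\circ\Psi_n,\qquad F_n=\varphi_{n+1}\circ b_n .
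\]
These maps fix $0$, $\varphi_n$ is $K$-quasiconformal, $b_n$ is holomorphic, and $f\circ\Psi_n=\Psi_{n+1}\circ F_n$. If the radial limit $\Psi_n(\zeta)$ is finite, then $f(\Psi_n(t\zeta))$ tends to a point of $\partial H_{n+1}$ as $t\to1$. By (L), the radial limit $b_n(\zeta)$ then exists and lies in $\T$, and
\begin{equation}\label{conj}
\Psi_{n+1}(F_n(\zeta))=f(\Psi_n(\zeta)).
\end{equation}
In particular, $b_n$ is inner by (B).

\begin{lemma}\label{tozero}
We have $b_n\to0$ locally uniformly in $\D$.
\end{lemma}

\begin{proof}
The distance from $z_n$ to $\partial H_n$ is at most $3r_n$. Koebe's theorems give $|\psi_n'(0)|\leq12r_n$ and $\psi_n(B(1/100))\subset B(3r_n/4)$. By \eqref{mori} for $\varphi_n^{-1}$, we have $\Psi_n(\Delta)\subset B(3r_n/4)$ with $\Delta=B(1600^{-K})$. By Lemma~\ref{growth}, $|f\circ\Psi_n-z_{n+1}|=o(r_{n+1})$ uniformly on $\Delta$. The Schwarz lemma for $\psi_{n+1}^{-1}$ on the disc of radius $r_{n+1}/2$ about $z_{n+1}$ shows that $b_n\to0$ on $\Delta$. Now apply Vitali's theorem.
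\end{proof}

\begin{lemma}\label{access}
Let $I\subset\T$ be an open arc. For all large $n$ there is a point of $I$ at which $\Psi_n$ has radial limit $\infty$.
\end{lemma}

\begin{proof}
By \eqref{clark} and Lemma~\ref{tozero}, any sequence of Clark measures of the functions $b_n$ tends weakly to normalized Lebesgue measure. It is therefore enough to show that if $I$ contains no such point, then $\alpha_\xi(I)=0$ for some Clark measure $\alpha_\xi$ of $b_n$.

Let $\gamma\colon[0,\infty)\to H_{n+1}$ be a simple polygonal curve tending to $\infty$ and avoiding the countably many critical values of $g$. By (L), $\psi_{n+1}^{-1}(\gamma)$ ends at a point $\xi\in\T$. Let $I'$ be an open arc with closure in $I$ at whose endpoints $\Psi_n$ has finite radial limits. By (B), such arcs exhaust $I$. Put $S=\{t\zeta\colon0<t<1,\ \zeta\in I'\}$ and $D=\Psi_n(S)$. Then $\partial D\cap H_n$ is bounded. By (L), $D$ contains no curve tending to $\infty$.

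The closed set $f^{-1}(\gamma)$ misses $\partial H_n$, and $f$ is a local homeomorphism at each of its points. Hence it is locally an arc, and only finitely many of its components meet any bounded set. No component is compact, since $\gamma^{-1}\circ f$ has no local maximum. So each component is a curve with one or two ends, and these ends tend to $\infty$. Each end eventually avoids $\partial D$, and therefore eventually stays outside $D$. Consequently, every component meeting $D$ meets $\partial D\cap H_n$ and has bounded intersection with $D$. It follows that $D\cap f^{-1}(\gamma)$ is bounded. Thus $f(D)$ misses a tail of $\gamma$, and $b_n(S)$ misses a curve $\beta\subset\D$ ending at $\xi$.

By Frostman's theorem, $(b_n-a)/(1-\bar ab_n)$ is a Blaschke product for some $a\in\beta$. It has no zeros in $S$, so $b_n$ extends analytically across $I'$. If $b_n$ took the value $\xi$ on $I'$, then by openness and reflection $b_n(S)$ would contain all points of $\D$ near $\xi$, and so would meet $\beta$. Hence $\Re\frac{\xi+b_n}{\xi-b_n}$ extends continuously by $0$ to $I'$, and $\alpha_\xi(I')=0$. Thus $\alpha_\xi(I)=0$.
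\end{proof}

Let $I^0$ and $I^1$ be the open quarter circles centred at $1$ and $-1$. For large $n$, Lemma~\ref{access} provides a point in each of the other two quarter circles at which $\Psi_n$ has radial limit $\infty$. The images of the two corresponding radii form a simple curve in $H_n$ with both ends at $\infty$. It divides $\C$ into two domains $V_n^0$ and $V_n^1$, each containing the image of one of the two sectors between the radii. We label them so that the finite radial limits of $\Psi_n$ on $I^j$ lie in $V_n^j$. The sets $A_n^j=A_n\cap V_n^j$ are closed and partition $A_n$.

Since $\En(\mu)\to0$ forces weak convergence to normalized Lebesgue measure, there is $\kappa\in(0,1]$ such that $\En(\mu)\leq\kappa$ implies $\mu(I^j)\geq1/5$ for $j=0,1$. Let $\En(\nu)\leq50$. By \eqref{mori}, the image $\nu'$ of $\nu$ under $\varphi_{n+1}^{-1}$ satisfies $\En(\nu')\leq K(50+\log16)$. By Lemmas~\ref{energy} and~\ref{tozero} there is $n_0$, independent of $\nu$, such that $\mu=b_n^*\nu'$ satisfies $\En(\mu)\leq\kappa$ for $n\geq n_0$. We take $n_0$ so large that $A_n^j$ is defined for $n\geq n_0$, and put $T_n^j\nu=\mu|_{I^j}/\mu(I^j)$. Since $\log(2/|\zeta-\zeta'|)\geq0$,
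\[
\En(T_n^j\nu)\leq25(\kappa+\log2)\leq50 .
\]
Moreover, $T_n^j\nu$ is carried by $I^j$, and its image under $F_n$ is at most $5\nu$.

Now let $(j_n)_{n\geq n_0}$ be any sequence of zeros and ones, and let $l\geq n_0$. Apply $T_{n_0}^{j_{n_0}}\circ\dots\circ T_l^{j_l}$ to normalized Lebesgue measure. The resulting measure has energy at most $50$. For almost every $\zeta_{n_0}$ with respect to it, the points $\zeta_{n+1}=F_n(\zeta_n)$ are defined and $\zeta_n\in I^{j_n}$ for $n_0\leq n\leq l$. By Lemma~\ref{bounded} we can choose such a point with $|\Psi_{n_0}(\zeta_{n_0})|\leq L$, where $L$ is independent of $l$. By \eqref{conj}, the compact set
\[
\{z\in A_{n_0}\colon|z|\leq L,\ f^{n-n_0}(z)\in A_n^{j_n}\text{ for }n_0\leq n\leq l\}
\]
is non-empty. These sets decrease with $l$, so some $z\in A_{n_0}$ satisfies $f^{n-n_0}(z)\in A_n^{j_n}$ for all $n\geq n_0$. Points obtained from different sequences lie in different components of $A_{n_0}$. Hence $A_{n_0}$ has $2^{\aleph_0}$ components, and Proposition~\ref{properties} gives (iii). \qed

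\section{An example with countably many components}\label{proofexample}

Let $f$ be the function in Theorem~\ref{example}. It grows doubly exponentially on the right and only exponentially on the left. We show that fast escaping orbits eventually stay on the right, where they lie in the closure of one connected set, while a critical point on the left disconnects $A(f)$. The use of real critical values to join preimages of the real axis was suggested by the example $\cosh^2z$ in \cite{RS12}.

\subsection{Critical values and real orbits}
We have $f(z)=G(e^z)$ with
\[
G(w)=\cosh\sqrt w+\frac1{4w}-\frac{10^{-6}}{w^3},\qquad
w^4G'(w)=w^4\,\frac{\sinh\sqrt w}{2\sqrt w}-\frac{w^2}4+3\cdot10^{-6}.
\]
Put $\rho_k=(k+\frac12)^2\pi^2$. By Rouch\'e's theorem, $w^4G'(w)$ has $k+4$ zeros in $B(\rho_k)$ for large $k$. Its signs alternate at the $k+5$ points $1,\frac1{10},0,-\frac1{10},-1,-\rho_1,\dots,-\rho_k$. Hence all critical points of $G$ are real, and only four exceed $-1$. Note that
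\begin{equation}\label{four}
|G(w)|<4\ \text{ if }|w|=\tfrac1{10}\text{ or }w\leq-\tfrac1{10},\qquad G(w)>0\ \text{ if }w\geq\tfrac1{10}.
\end{equation}
Thus the critical values of $f$ are real and bounded.

Suppose that $f\to c\in\C$ along a curve tending to $\infty$. Then $e^z$ tends along it either to a point of the discrete set $G^{-1}(c)$ or to $\infty$. In the first case $z$ would converge in $\C$, and in the second $c$ would be an asymptotic value of $\cosh$. So $f$ has no finite asymptotic value. Consequently every path can be lifted under $f$, and hence under $f^k$, from any preimage of its initial point.

If $e^x\geq1/500$, then $f(x)\geq1+e^x/2>x$. If $e^x\leq1/500$, then $f'(x)\geq250$. Also $f(-\log1000)<-700$. So $f$ has exactly one real fixed point $p$, with $-7<p<-6$, and $f(x)-x$ has the sign of $x-p$. The sets $\Gamma=(-\infty,p]$ and $E=(p,\infty)$ are forward invariant, and orbits in $E$ tend to $+\infty$. Put
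\[
P=\{z\colon\Re z>-\log10\}.
\]

\begin{lemma}\label{right}
If $z\in A(f)$, then $f^n(z)\in P$ for all large $n$. Moreover, $A(f)\cap\R=E$.
\end{lemma}

\begin{proof}
Write $\exp^n$ for the iterates of $\exp$, and let $t$ be large. For $|z|\leq t/6$ we have $|f(z)|\leq\frac16\exp^2(t)$, and even $|f(z)|\leq\frac16\exp(t)$ if $z\notin P$. For real $x\geq4t$ we have $f(x)\geq4\exp^2(t)$. Hence
\[
M^n(t/6)\leq\exp^{2n}(t)\leq f^n(x)\quad\text{for }x\geq4t.
\]
This shows that $E\subset A(f)$ and that $M^n(4t)\geq\exp^{2n}(t)$.

Let $z\in A(f)$, take $t\geq6|z|$, and let $s_n$ be the number of $j<n$ with $f^j(z)\notin P$. For some $L$ and all $n$,
\[
\exp^{2n}(t)\leq M^n(4t)\leq|f^{n+L}(z)|\leq\exp^{2(n+L)-s_{n+L}}(t).
\]
So $s_n\leq2L$ for all $n$, which proves the first assertion. As $\Gamma$ is forward invariant and misses $P$, it misses $A(f)$.
\end{proof}

\begin{lemma}\label{disconnected}
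The set $A(f)$ is disconnected.
\end{lemma}

\begin{proof}
On the line $\ell=\R+i\pi$ the function $f$ is real. It tends to $+\infty$ at the left end and exceeds $-4$ near the right end, while $G(-1/250)<-40$. So $f|_\ell$ attains its minimum at a point $z_0$ with $f(z_0)<p$. Lift $(-\infty,f(z_0)]$ to a simple curve $\beta$ from $z_0$ to $\infty$. It meets $\ell$ only at $z_0$. Together with its reflection in $\ell$, it forms a curve that separates the two components of $\ell\setminus\{z_0\}$. Since $f(\bar z+2\pi i)=\overline{f(z)}$, this curve lies in $f^{-1}(\Gamma)$ and so misses $A(f)$. Both components of $\ell\setminus\{z_0\}$ meet $f^{-1}(E)\subset A(f)$.
\end{proof}

\subsection{Counting the components}
Let $X$ be the path component of $A(f)$ containing $E$.

\begin{lemma}\label{tiles}
For $k\geq1$ and each component $D$ of $\C\setminus f^{-k}(\Gamma)$, the set $D\cap f^{-k}(X)$ is path connected. Furthermore, $P\cap f^{-1}(X)\subset X$.
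\end{lemma}

\begin{proof}
Let $\Hp^\pm$ be the open upper and lower half-planes. The sets $X^\pm=X\cap(\Hp^\pm\cup E)$ are path connected, as one sees by stopping a path in $X$ when it first reaches $\R$.

All critical values of $f^k$ are real. By path lifting, each component of $f^{-k}(\Hp^\pm)$ is the image of an inverse branch $\psi$ defined on $\Hp^\pm$. For $x\in E$, the lift by $\psi$ of a vertical segment ending at $x$ has a finite endpoint, near which $f^k$ is equivalent to a power map. Hence $\psi$ extends continuously to $E$. Call the sets $\psi(\Hp^\pm\cup E)$ tiles. They form a locally finite cover of $\C\setminus f^{-k}(\Gamma)$ by relatively closed connected sets, so any two tiles in $D$ are joined by a finite chain of intersecting tiles. Distinct tiles meet only in $f^{-k}(E)\subset f^{-k}(X)$, and each tile meets $f^{-k}(X)$ in the path connected set $\psi(X^\pm)$. This proves the first assertion.

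By \eqref{four}, $f^{-1}(\Gamma)$ misses $\partial P$ and contains no critical point in $P$. So $P\cap f^{-1}(\Gamma)$ is a locally finite union of disjoint analytic curves, each mapped homeomorphically onto $\Gamma$ and thus having a finite endpoint. A path in $P$ meets only finitely many of them and can be diverted around the endpoint of each. Hence $P\setminus f^{-1}(\Gamma)$ lies in one component $D$ of $\C\setminus f^{-1}(\Gamma)$. The path connected set $D\cap f^{-1}(X)\subset A(f)$ contains the point $0\in E$, so it lies in $X$.
\end{proof}

\begin{lemma}\label{dense}
If $z\in A(f)$, then $f^k(z)\in\overline X$ for some $k\geq1$.
\end{lemma}

\begin{proof}
The singular values of $f$ are bounded. By the estimate of Eremenko and Lyubich \cite[Lemma 1]{EL}, there is therefore $\rho>4$ such that $|\zeta f'(\zeta)/f(\zeta)|\geq2$ whenever $|f(\zeta)|\geq\rho$. By Lemma~\ref{right} we can choose $k\geq 1$ such that $z_n=f^n(z)$ lies in $P$ and satisfies $|z_n|\geq e^\pi\rho$ for $n\geq k$.

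For $n>k$, join $z_n$ to $|z_n|\in E$ by a circular arc of length at most $\pi$ in the metric $|d\zeta|/|\zeta|$. Lift it successively to curves starting at $z_{n-1},\dots,z_k$. By induction, each lift is at most half as long as the preceding curve, and so lies outside $B(\rho)$. Each lift lies in $P$, because $|f|<4$ on $\partial P$. By Lemma~\ref{tiles}, each therefore ends in $X$. Thus $z_k$ is within distance $2^{k-n}\pi$ of $X$ in this metric. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $z\in A(f)$ and take $k$ from Lemma~\ref{dense}. By Lemma~\ref{right}, $z$ lies in a component $D$ of $\C\setminus f^{-k}(\Gamma)$. Since $f^k$ is open, $z$ is in the closure of $D\cap f^{-k}(X)$, which is a connected subset of $A(f)$ by Lemma~\ref{tiles}. So every component of $A(f)$ contains a non-empty set of the form $D\cap f^{-k}(X)$. There are only countably many pairs $(k,D)$, and hence only countably many components. Their number is infinite by Lemma~\ref{disconnected} and Theorem~\ref{main} (ii).
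\end{proof}

\end{document}
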